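\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bW}{\boldsymbol W}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of a Liouville type theorem\\ for stationary power law fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Liouville type theorem of Chae and Wolf for stationary power law fluids in $\R^3$, in the full range $3/2\le p<3$. The main point is that the local pressure estimate survives multiplication by a radially non-increasing weight. The energy estimate therefore closes with one cut-off function on one ball, and no iteration over radii is needed. The theorem then follows from two inequalities between the weighted energy and the weighted $L^3$ norm of the velocity.

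\medskip
\noindent{\bf keywords:} non-Newtonian fluids, Liouville type theorem, weighted pressure estimate
\end{abstract}

\section{Introduction}

The steady motion of an incompressible power law fluid filling $\R^3$ is governed by
\begin{equation}\label{eq}
-\nabla\cdot\big(|\bD(u)|^{p-2}\bD(u)\big)+(u\cdot\nabla)u=-\nabla\pi,\qquad \nabla\cdot u=0 .
\end{equation}
The unknowns are the velocity $u$ and the pressure $\pi$, and $\bD(u)=\frac12(\nabla u+(\nabla u)^\top)$. The value $p=2$ gives the Navier-Stokes equations.

For $p=2$, Galdi \cite[Theorem X.9.5]{gal} showed that solutions in $L^{9/2}(\R^3)$ vanish. Seregin \cite{ser1,ser2} introduced conditions on a potential of $u$, that is, a matrix field $\bV$ with $\nabla\cdot\bV=u$ in the sense of distributions. Chae and Wolf \cite{cw} obtained results of both kinds for \eqref{eq}. Their condition on $\bV$ was extended to other integrability exponents in \cite{cw19} for $p=2$ and in \cite{ckw} for $9/5<p<3$. For $p=2$, logarithmic refinements are due to Bang and Yang \cite{by}, who use skew-symmetric potentials, and to Cho and Yang \cite{cy}, who impose conditions on $u$ itself.

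We write $B(r)$ for the ball of radius $r$ centered at the origin, $f_B$ for the mean of $f$ over a ball $B$, and $\|\cdot\|_s$ for the norm of $L^s(\R^3)$.

\begin{defin}\label{def}
Let $\frac32\le p<3$.

1. A divergence free field $u\in W^{1,p}_{loc}(\R^3)$ is a \emph{weak solution} of \eqref{eq} if
\[
\int_{\R^3}\big(|\bD(u)|^{p-2}\bD(u)-u\otimes u\big):\bD(\varphi)\,dx=0
\]
for every divergence free $\varphi\in C_c^\infty(\R^3)$.

2. A distributional solution $(u,\pi)\in W^{1,p}_{loc}(\R^3)\times L^{3/2}_{loc}(\R^3)$ of \eqref{eq} is a \emph{suitable weak solution} if, for every $0\le\phi\in C_c^\infty(\R^3)$,
\begin{equation}\label{lei}
\begin{split}
\int_{\R^3}|\bD(u)|^p\phi\,dx\le{}&-\int_{\R^3}|\bD(u)|^{p-2}\bD(u):u\otimes\nabla\phi\,dx\\
&+\int_{\R^3}\Big(\frac12|u|^2+\pi\Big)u\cdot\nabla\phi\,dx .
\end{split}
\end{equation}
\end{defin}

\begin{rem}
These are the notions of \cite{cw}. There it is left implicit, and used in the proof, that the function $\pi$ in \eqref{lei} is the pressure belonging to $u$. The first term on the right of \eqref{lei} is printed in \cite{cw} with the opposite sign. We use only its absolute value, so either convention is covered.
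\end{rem}

The purpose of this note is to give a simpler proof of the main theorem of \cite{cw}.

\begin{thm}[Chae and Wolf]\label{thm}
\
\begin{itemize}
\item[(i)] Let $\frac32\le p\le\frac95$. If $(u,\pi)$ is a suitable weak solution of \eqref{eq} with
\begin{equation}\label{hyp1}
\nabla u\in L^p(\R^3),\qquad \liminf_{R\to\infty}|u_{B(R)}|=0,
\end{equation}
then $u\equiv0$.
\item[(ii)] Let $\frac95<p<3$. If $u$ is a weak solution of \eqref{eq} which has a potential $\bV\in L^1_{loc}(\R^3;\R^{3\times3})$ with
\begin{equation}\label{hyp2}
\frac1{|B(r)|}\int_{B(r)}|\bV-\bV_{B(r)}|^{\frac{3p}{2p-3}}dx\le Cr^{\frac{9-4p}{2p-3}}\qquad\forall\,r>1,
\end{equation}
then $u\equiv0$.
\end{itemize}
\end{thm}

\begin{rem}
The assumption $\bV\in W^{2,p}_{loc}$ made in \cite{cw} is not needed. For $p=2$, condition \eqref{hyp2} says that the mean of $|\bV-\bV_{B(r)}|^6$ over $B(r)$ is $O(r)$. In particular, it holds if $\bV\in BMO(\R^3)$.
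\end{rem}

In the earlier proofs the cut-off function is lost when the pressure is estimated, so that the gradient reappears on a larger ball. One then has to work with a family of nested radii, track the powers of their differences, and apply the iteration lemma \cite[Ch.~V, Lemma 3.1]{gia}. This is done in \cite{cw,ckw}, and for $p=2$ in \cite{by,cy}. Here the cut-off function is kept in the pressure estimate \eqref{wp}. The same weighted energy then stands on both sides of our inequality, with smaller exponents on the right, and this bounds it at once. The separate $L^p$ estimates of $u$ in \cite{cw,ckw} and the Poincar\'e argument on annuli in \cite{cw} are not needed either.

Several ingredients are borrowed. Writing a radial weight as a superposition of balls is the device used by Dyda and Kassmann \cite{dk} for Poincar\'e inequalities, and absorbing terms by means of a high power of a cut-off function is classical. The integration by parts in Lemma \ref{lem2} comes from \cite{cw}, as does the plan of first bounding the energy and then passing to annuli. For $p=2$, the viscous error term is also reduced to the $L^3$ norm of $u$ in \cite{cy}. Part (i) is Galdi's argument, as adapted in \cite{cw}.

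\section{Proof of Theorem \ref{thm}}

Throughout, $\frac32\le p<3$, and $c$ denotes constants independent of the radius $r>1$. We put
\[
\bD=\bD(u),\quad \bF=|\bD|^{p-2}\bD-u\otimes u,\quad p'=\frac p{p-1},\quad p^*=\frac{3p}{3-p},\quad \delta=\frac53-\frac3p .
\]
Thus $p'>\frac32$ and $p^*\ge3$, while $\delta\le0$ in case (i) and $\delta>0$ in case (ii). We use three standard facts, in which $B$ is a ball and the constants do not depend on $B$.
\begin{itemize}
\item[(P)] \emph{Existence of the pressure} \cite[Ch.~II, Lemmas 2.1.1 and 2.2.2]{sohr}. Let $1<s<\infty$ and $\bG\in L^s(B)$, and suppose $\int_B\bG:\nabla\varphi\,dx=0$ for all divergence free $\varphi\in C_c^\infty(B)$. Then $\nabla\cdot\bG=\nabla\pi$ for some $\pi\in L^s(B)$, unique up to a constant, and $\|\pi-\pi_B\|_{L^s(B)}\le c\|\bG\|_{L^s(B)}$.
\item[(K)] \emph{Korn's inequality.} $\|\nabla v\|_p\le c\|\bD(v)\|_p$ for compactly supported $v\in W^{1,p}(\R^3)$. This is the Calder\'on-Zygmund inequality applied to the identity $\Delta v=2\nabla\cdot\bD(v)-\nabla\operatorname{tr}\bD(v)$.
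\item[(S)] \emph{Sobolev's inequality.} $\|v-v_B\|_{L^{p^*}(B)}\le c\|\nabla v\|_{L^p(B)}$ for $v\in W^{1,p}(B)$.
\end{itemize}

By (S) we have $u\in L^{p^*}_{loc}\subset L^3_{loc}$, and hence $\bF\in L^{3/2}_{loc}$. In case (ii) the solution is suitable, for the usual reason. There $2p'\le p^*$, so $\bF\in L^{p'}_{loc}$, and (P) on an increasing sequence of balls yields $\pi\in L^{p'}_{loc}$ with $\nabla\pi=\nabla\cdot\bF$. This equation may be tested with $\phi u\in W^{1,p}$. Since $|u|^2|\nabla u|\in L^1_{loc}$ and $\nabla\cdot u=0$, we have $\int u\otimes u:\nabla(\phi u)\,dx=\frac12\int|u|^2u\cdot\nabla\phi\,dx$, and \eqref{lei} follows with equality. So in both cases $(u,\pi)$ is a suitable weak solution.

Fix an integer $m\ge\frac2{3-p}$. Then $m\ge2$, and
\begin{equation}\label{m}
2mp'\ge3m+1,\qquad\text{and also}\quad 2mp\ge3m+1\quad\text{in case (ii)}.
\end{equation}
Fix a smooth non-increasing function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Set $\zeta(x)=\eta(|x|/r)$ and $A=B(2r)\setminus B(r)$. The proof involves only the following three finite quantities, which are functions of $r$:
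\[
E=\Big(\int_{\R^3}|\bD|^p\zeta^{3m+1}dx\Big)^{\frac1p},\qquad
U=r^{-\frac13}\|\zeta^mu\|_3,\qquad
U_A=r^{-\frac13}\|\zeta^mu\|_{L^3(A)} .
\]

\begin{lem}\label{lem1}
Every suitable weak solution satisfies
\begin{equation}\label{energy}
E^p\le c\,\big(r^{-\delta}E^{p-1}+U^2\big)\,U_A .
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde\pi=\pi-\pi_{B(r)}$ and $r\le t\le2r$. Since $|B(t)|\le8|B(r)|$, H\"older's inequality and (P) give
\[
\int_{B(t)}|\tilde\pi|^{\frac32}dx\le c\int_{B(t)}|\pi-\pi_{B(t)}|^{\frac32}dx\le c\int_{B(t)}|\bF|^{\frac32}dx .
\]
Multiply by $w(t)=-\frac d{dt}\big[\eta(t/r)^{3m}\big]\ge0$ and integrate over $r<t<2r$. As $\int_r^{2r}\mathbf 1_{B(t)}(x)\,w(t)\,dt=\zeta(x)^{3m}$, Fubini's theorem yields the weighted pressure estimate
\begin{equation}\label{wp}
\|\zeta^{2m}\tilde\pi\|_{3/2}\le c\,\|\zeta^{2m}\bF\|_{3/2}.
\end{equation}

Now take $\phi=\zeta^{3m+1}$ in \eqref{lei}. We may replace $\pi$ by $\tilde\pi$ there, because $\nabla\cdot u=0$. Using $|\nabla\phi|\le cr^{-1}\zeta^{3m}\mathbf 1_A$, H\"older's inequality and \eqref{wp}, we get
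\begin{align*}
E^p&\le\frac cr\int_A\zeta^{2m}\big(|\bD|^{p-1}+|u|^2+|\tilde\pi|\big)\,\zeta^m|u|\,dx\\
&\le c\,\Big(r^{-\frac23}\big\|\zeta^{2m}|\bD|^{p-1}\big\|_{3/2}+U^2\Big)\,U_A .
\end{align*}
Finally, by H\"older's inequality on $B(2r)$ and \eqref{m},
\[
r^{-\frac23}\big\|\zeta^{2m}|\bD|^{p-1}\big\|_{3/2}\le cr^{-\delta}\big\|\zeta^{2m}|\bD|^{p-1}\big\|_{p'}\le cr^{-\delta}E^{p-1}.\qedhere
\]
\end{proof}

In both cases we shall show that
\begin{equation}\label{goal}
U\le c\qquad\text{and}\qquad E\to0\quad\text{as }r\to\infty .
\end{equation}
This proves the theorem. Indeed, $E\to0$ forces $\bD\equiv0$, so $u$ is affine. The bound $U\le c$ gives $\int_{B(r)}|u|^3dx\le cr$ for all $r>1$, which no non-zero affine field satisfies.

\medskip
\underline{\it The case $\frac32\le p\le\frac95$}: Apply (S) on a sequence of balls $B(R_j)$ with $R_j\to\infty$ and $u_{B(R_j)}\to0$. By \eqref{hyp1} and Fatou's lemma, $u\in L^{p^*}(\R^3)$. H\"older's inequality then gives $U\le cr^\delta$ and $U_A\le cr^\delta\|u\|_{L^{p^*}(A)}$. Since $E\le\|\nabla u\|_p$ and $\delta\le0$, we see that $U\le c$, and \eqref{energy} yields
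\[
E^p\le c\,(1+r^{3\delta})\,\|u\|_{L^{p^*}(A)}\to0\qquad\text{as }r\to\infty .
\]
This is \eqref{goal}.

\medskip
\underline{\it The case $\frac95<p<3$}: Put $q=\frac{3p}{2p-3}$ and $\bW=\bV-\bV_{B(3r)}$. The definition of $q$ and the hypothesis \eqref{hyp2} say that
\begin{equation}\label{W}
\frac1q+\frac13+\frac1p=1,\qquad\|\bW\|_{L^q(B(3r))}\le cr^{\frac23}.
\end{equation}

\begin{lem}\label{lem2}
Let $\psi\in C_c^\infty(B(3r))$ satisfy $0\le\psi\le1$ and $|\nabla\psi|\le cr^{-1}$. Then
\begin{equation}\label{interp}
r^{-\frac13}\|\psi u\|_3\le c\,\|\psi^2\bD\|_p^{\frac12}+cr^{-\delta}.
\end{equation}
\end{lem}

\begin{proof}
Denote the left-hand side by $N$. H\"older's inequality gives $r^{-1}\|\psi u\|_p\le cr^{-\delta}N$. Hence, by (K) applied to $\psi^2u$,
\begin{equation}\label{korn}
\|\psi^2\nabla u\|_p+r^{-1}\|\psi u\|_p\le c\,\big(\|\psi^2\bD\|_p+r^{-\delta}N\big).
\end{equation}
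The compactly supported field $\varphi=\psi^3|u|u\in L^{3/2}$ satisfies
\[
|\nabla\varphi|\le c\,|\psi u|\,\big(\psi^2|\nabla u|+r^{-1}|\psi u|\big)\in L^{\frac q{q-1}} .
\]
By mollification, it is therefore an admissible test function in $u=\nabla\cdot\bW$. Using H\"older's inequality with \eqref{W}, and then \eqref{korn}, we obtain
\[
rN^3=\int_{\R^3}u\cdot\varphi\,dx\le\int_{\R^3}|\bW||\nabla\varphi|\,dx
\le c\,r^{\frac23}\cdot r^{\frac13}N\cdot\big(\|\psi^2\bD\|_p+r^{-\delta}N\big).
\]
Thus $N^2\le c\|\psi^2\bD\|_p+cr^{-\delta}N$, which implies \eqref{interp}.
\end{proof}

First choose $\psi=\zeta^m$. By \eqref{m} we have $\|\zeta^{2m}\bD\|_p\le E$, so \eqref{interp} and $\delta>0$ give $U_A\le U\le c(1+E)^{1/2}$. Inserting this into \eqref{energy}, we find
\begin{equation}\label{close}
E^p\le c\,(1+E)^{p-\frac12}+c\,(1+E)^{\frac32}.
\end{equation}
Both exponents on the right are smaller than $p$. Hence $E\le c$, and consequently $U\le c$ and $\bD\in L^p(\R^3)$.

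Next choose $\psi$ equal to $1$ on $A$ and supported in $B(3r)\setminus B(r/2)$. Then \eqref{interp} gives
\[
U_A\le c\,\|\bD\|_{L^p(\R^3\setminus B(r/2))}^{\frac12}+cr^{-\delta}\to0\qquad\text{as }r\to\infty,
\]
and \eqref{energy} shows that $E^p\le c\,U_A\to0$. This is \eqref{goal}, and the proof of Theorem \ref{thm} is complete.\qed

\begin{rem}
The same argument gives the main theorem of \cite{ckw}. It states that \eqref{hyp2} may be replaced by
\[
\|\bV-\bV_{B(r)}\|_{L^s(B(r))}\le Cr^{\frac13+\frac q{3s}}\qquad\forall\,r>1,
\]
where $\frac q2\le s\le q$ and $s>\frac{9-3p}{2p-3}$. (The exponents $s>q$ in \cite{ckw} reduce to $s=q$ by H\"older's inequality.)

Put $\theta=\frac qs-1\in[0,1]$ and $a=\frac{2+\theta}{1+\theta}\in[\frac32,2]$. The last condition on $s$ means $ap>3$, so we may enlarge $m$ to have $amp\ge3m+1$. Take both functions $\psi$ above to be $m$-th powers of cut-off functions, so that $\psi^{a-1}|\nabla\psi|\le cr^{-1}\psi$. Let $X=\|\psi^a\bD\|_p+r^{-\delta}N$. As in \eqref{korn}, and by Sobolev's inequality,
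\[
\|\psi^a\nabla u\|_p+r^{-1}\|\psi u\|_p+\|\psi^au\|_{p^*}\le cX .
\]
Moreover,
\[
|\nabla\varphi|\le c\,|\psi u|^{1-\theta}\,|\psi^au|^\theta\,\big(\psi^a|\nabla u|+r^{-1}|\psi u|\big),
\qquad\frac1s+\frac{1-\theta}3+\frac\theta{p^*}+\frac1p=1 .
\]
Testing with $\varphi$ now gives $rN^3\le crN^{1-\theta}X^{1+\theta}$, that is, $N^a\le cX$. Hence \eqref{interp} becomes $N\le c\|\psi^a\bD\|_p^{1/a}+cr^{-\delta/(a-1)}$. The exponents on the right of \eqref{close} become $p-1+\frac1a$ and $\frac3a$. They are still smaller than $p$, and the rest of the proof is unchanged.
\end{rem}

\end{document}
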